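\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hC}{\hat{\mathbb C}}

\begin{document}

\title[Pure infiniteness for correspondences and quivers]{Pure infiniteness of
$C^*$-algebras associated with algebraic correspondences and topological quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kajiwara and Watatani attached a $C^*$-algebra $\cO_p(J)$ to a polynomial
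$p(z,w)$ and a closed $p$-invariant subset $J$ of the Riemann sphere. They
proved that it is simple and purely infinite when $J$ is perfect and $p$ is free
and expansive on $J$. We replace these hypotheses by a necessary and sufficient
condition: every backward orbit is dense in $J$, and some point of $J$ has two
distinct preimages. We deduce this from a theorem on arbitrary topological
quivers. It shows that a simple quiver $C^*$-algebra is either purely infinite
or stably finite, and decides between the two cases by counting paths. Neither
compactness nor finite covering dimension is assumed.
\end{abstract}

\maketitle

\section{Introduction}

A polynomial equation $p(z,w)=0$ defines a multivalued map $z\mapsto w$ on the
Riemann sphere $\hC$. Extending their work on rational functions \cite{KW1},
Kajiwara and Watatani \cite{KW} associated a Cuntz--Pimsner algebra $\cO_p(J)$
with each closed $p$-invariant set $J$. Their main theorem
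\cite[Theorem 4.11]{KW} says that $\cO_p(J)$ is simple and purely infinite under
three hypotheses: $J$ has no isolated points, $p$ is expansive on $J$, and $p$
is free on $J$. These hypotheses exclude, for instance, every symmetric
polynomial. Simplicity alone is characterized by theorems of Schweizer \cite{Sc}
and Muhly--Tomforde \cite[Theorem 10.2]{MT}, so the issue is pure infiniteness.

The same issue arises for all topological quivers \cite{MT}, a class which
contains algebraic correspondences, topological graphs and local homeomorphisms.
A simple algebra of a locally finite discrete graph is AF or purely infinite
\cite{KPR}, whereas R{\o}rdam \cite{Ro} found a simple nuclear $C^*$-algebra
that is neither stably finite nor purely infinite. For topological graphs,
Katsura \cite{Ka2} proved pure infiniteness when there are arbitrarily small
contracting open sets near a suitable vertex, and left open whether one
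contracting open set is enough. Carlsen and Thomsen \cite{CT} proved that the
simple algebra of a surjective, non-injective local homeomorphism is purely
infinite if the space is compact and of finite covering dimension. Geffen, Hua
and Kranz \cite{GHK} recently reproved this through dynamical comparison, and
asked whether the assumption on the dimension can be removed from their results.
Other dichotomy theorems concern totally disconnected spaces \cite{RS,ET} and
homeomorphisms of finite-dimensional spaces twisted by vector bundles \cite{AAF}.

In this paper we settle the question for all topological quivers. Call a
nonempty relatively compact open set $U$ of vertices a \emph{doubling set} if
every point of $\overline U$ is reached from $U$ by two different paths of equal
length. We prove that the $C^*$-algebra of a topological quiver is simple and
purely infinite if and only if the quiver is minimal and has a doubling set, and
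that every other simple quiver algebra is stably finite
(Theorem \ref{thm:quiver}). This answers Katsura's question for second countable
graphs. It also removes the assumption on the dimension from the result on local
homeomorphisms quoted above. We do not treat dynamical comparison itself, or
pure infiniteness of non-simple algebras.

For algebraic correspondences we obtain the following
(Theorem \ref{thm:main}): \emph{$\cO_p(J)$ is simple and purely infinite if and
only if every backward orbit is dense in $J$ and some point of $J$ has two
distinct preimages.} The only other simple algebras $\cO_p(J)$ are irrational
rotation algebras. We also compute the K-groups for $J=\hC$. It follows that the
simple algebras $\cO_p(\hC)$ are classified by two integers, the degree of $p$
in $w$ and the number of branched points.

The main difficulty is that a given open set reaches different points by paths
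of different lengths, and the corresponding elements of the $C^*$-algebra need
not be orthogonal. We do not make them orthogonal. We only bound their overlap
by a constant that is independent of the open set
(Lemma \ref{lem:marker}). That such a uniform bound suffices is the idea behind
weak pure infiniteness in the sense of Kirchberg and R{\o}rdam \cite{KR2}. The
sets we construct play a role similar to that of the paradoxical towers of
\cite{GGKN}, which are also used in \cite{GHK}.

\section{Algebraic correspondences and topological quivers}

We keep the conventions of \cite{KW}. The polynomial $p$ has degree $m\ge1$ in
$z$ and degree $n\ge1$ in $w$. It has no repeated factor, and no nonconstant
factor depending on one variable only. Let $\cC_p\subset\hC\times\hC$ be the
closure of its zero set. If $(z,w)\in\cC_p$, we call $z$ a \emph{preimage} of
$w$ and write $e(z,w)$ for its multiplicity as a root of $p(\cdot,w)$. The
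multiplicities of the preimages of $w$ add up to $m$. Only finitely many pairs
have $e(z,w)\ge2$ \cite[Lemma 3.3]{KW}. Their first coordinates form the set
$B(p)$ of \emph{branched points}. A set $J\subset\hC$ is \emph{$p$-invariant} if
$z\in J\Leftrightarrow w\in J$ for all $(z,w)\in\cC_p$.

\begin{defn}[\cite{MT}]
A \emph{topological quiver} $Q=(E^0,E^1,r,s,\lambda)$ consists of second
countable locally compact Hausdorff spaces $E^0\ne\emptyset$ and $E^1$,
continuous maps $r,s:E^1\to E^0$ with $r$ open, and Radon measures $\lambda_w$
on $E^1$ for $w\in E^0$. It is required that $\lambda_w$ have support
$r^{-1}(w)$, and that $w\mapsto\int\xi\,d\lambda_w$ be continuous for every
$\xi\in C_c(E^1)$.
\end{defn}

\begin{ex}
For a nonempty closed or open $p$-invariant set $J$, let $E^0=J$,
$E^1=\cC_p\cap(J\times J)$, $s(z,w)=z$, $r(z,w)=w$ and
$\lambda_w=\sum_z e(z,w)\delta_{(z,w)}$. By continuity of roots
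\cite[Lemma 3.1]{KW} this is a topological quiver $Q_p(J)$. Both $r$ and $s$ are
surjective.
\end{ex}

A \emph{path} of length $k$ is a sequence of edges $\mu=\alpha_1\cdots\alpha_k$
with $r(\alpha_i)=s(\alpha_{i+1})$. It goes from $s(\mu)=s(\alpha_1)$ to
$r(\mu)=r(\alpha_k)$. Vertices are paths of length $0$. The paths of length $k$
form a locally compact space $E^k$, and $r:E^k\to E^0$ is open. Iterating
$\lambda$ gives measures $\lambda^k_w$ on $E^k$ with support
$\{\mu\in E^k: r(\mu)=w\}$. The \emph{backward orbit} of $w$ is the set of all
$s(\mu)$ with $r(\mu)=w$.

For an open set $U\subset E^0$ we put
\[
 d_k(U,w)=\#\{\mu\in E^k: s(\mu)\in U,\ r(\mu)=w\}\in\{0,1,\dots,\infty\},
\]
and $d_{\le k}=d_0+\dots+d_k$, $d=\sum_{k\ge0}d_k$. These functions are lower
semicontinuous in $w$, because distinct paths have disjoint neighbourhoods and
$r$ is open. In particular $U^{(k)}=\{w:d_k(U,w)\ge1\}$ is open.

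In \cite{KW}, $p$ is called \emph{expansive} on $J$ if every nonempty open
$U\subset J$ satisfies $U^{(k)}=J$ for some $k$. It is called \emph{free} on $J$
if, for each $N$, only finitely many $w\in J$ are the range of two paths with a
common source and different lengths at most $N$.

\begin{defn}
A \emph{doubling set} is a nonempty open set $U\subset E^0$ with compact closure
such that, for every $w\in\overline U$, there is $k$ with $d_k(U,w)\ge2$.
\end{defn}

After enlarging the set, the length can be chosen independently of $w$.

\begin{lemma}\label{lem:uniform}
If $Q$ has a doubling set, then there are a nonempty relatively compact open set
$\Omega$ and $\ell\ge1$ such that $d_\ell(\Omega,w)\ge2$ for all
$w\in\overline\Omega$.
\end{lemma}

\begin{proof}
Let $U$ be a doubling set and put $O_k=U^{(0)}\cup\dots\cup U^{(k)}$. Then
$O_k\setminus U\subset O_{k-1}^{(1)}$ for $k\ge1$. Since $d_0\le1$, compactness
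gives $\overline U\subset O_N^{(1)}$ for some $N$. If $O$ is open, then any
compact subset of $O^{(1)}$ lies in $V^{(1)}$ for some open $V$ whose closure is
a compact subset of $O$. So we can choose successively open sets
$V_N,\dots,V_0$, with $\overline{V_k}$ a compact subset of $O_k$, such that
\[
 \overline U\subset V_N^{(1)},\qquad
 \overline{V_k}\setminus U\subset V_{k-1}^{(1)}\quad(1\le k\le N).
\]
Put $\Omega=U\cup V_0\cup\dots\cup V_N$. As $\overline{V_0}\subset U$, we have
$\overline\Omega\subset\Omega^{(1)}$. Hence $d_k(\Omega,w)$ is nondecreasing in
$k$. Every $w\in\overline\Omega$ is the range of a path starting in
$\overline U$, so $d_k(\Omega,w)\ge2$ for some $k$. Lower semicontinuity and
compactness give a common value $k=\ell$.
\end{proof}

\section{Associated $C^*$-algebras}

Let $A=C_0(E^0)$. The $C^*$-correspondence $X$ of $Q$ is the completion of
$C_c(E^1)$, with
\[
 (a\xi a')(\alpha)=a(s(\alpha))\xi(\alpha)a'(r(\alpha)),\qquad
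 (\xi|\eta)(w)=\int\overline\xi\eta\,d\lambda_w .
\]
Likewise $X^{\otimes k}$ is the completion of $C_c(E^k)$, and
$(\xi\otimes\eta)(\mu\nu)=\xi(\mu)\eta(\nu)$. An element of $X^{\otimes k}$ is
said to have length $k$. The Toeplitz algebra $\cT_X$ is generated by the
operators $T_\xi:\psi\mapsto\xi\otimes\psi$, with $\xi$ of any length $k\ge0$,
on the Fock module $F=\bigoplus_{k\ge0}X^{\otimes k}$. Let $\phi$ denote the
left action on $X$ and put $I_X=\phi^{-1}(\cK(X))\cap(\ker\phi)^\perp$. The
Cuntz--Pimsner algebra is
\[
 \cO_X=\cT_X/\cK(FI_X)
\]
(see \cite{Pi} and \cite[Sections 4 and 6]{Ka1}). We write $S_\xi$ for the image
of $T_\xi$. The algebra $A$ embeds in $\cO_X$ and contains an approximate unit
for it, and the elements $S_\xi S_\eta^*$ span a dense subspace. By the
gauge-invariant uniqueness theorem \cite[Theorem 6.4]{Ka1}, every nonzero
gauge-invariant ideal of $\cO_X$ meets $A$ nontrivially. For $Q=Q_p(J)$ we write
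$\cO_X=\cO_p(J)$. When $J$ is closed, this is the algebra of \cite{KW}.

A vertex is \emph{regular} if some function in $I_X$ does not vanish there. An
open set $H\subset E^0$ is \emph{hereditary} if $H^{(1)}\subset H$. It is
\emph{saturated} if it contains each regular vertex $v$ with
$r(s^{-1}(v))\subset H$.

\begin{defn}
$Q$ is \emph{minimal} if $\emptyset$ and $E^0$ are its only open saturated
hereditary sets.
\end{defn}

By \cite[Section 8]{MT}, the intersections of $A$ with the ideals of $\cO_X$ are
exactly the ideals $C_0(H)$ with $H$ open, saturated and hereditary. Thus $Q$ is
minimal if and only if every nonzero element of $A$ is full in $\cO_X$. In
particular, simplicity implies minimality.

We write $\precsim$ for Cuntz subequivalence of positive elements in matrix
algebras over $\cO_X$, and $x^{\oplus j}$ for $x\oplus\dots\oplus x$. We use the
elementary rules in \cite[Section 2]{KR1}. In particular, if $y$ is full, then
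for every $x\ge0$ and $\varepsilon>0$ there is $j$ with
$(x-\varepsilon)_+\precsim y^{\oplus j}$. If $x$ is a projection or belongs to
$C_c(E^0)_+$, it follows that $x\precsim y^{\oplus j}$ for some $j$. A nonzero
$C^*$-algebra other than $\C$ is simple and purely infinite if and only if
$x\precsim y$ for all of its nonzero positive elements $x,y$ (see \cite{KR1}). A
simple $C^*$-algebra is \emph{stably finite} if no matrix algebra over it
contains an infinite projection.

Evaluation at $w\in E^0$ gives a representation $\pi_w$ of the adjointable
operators on $F$, on the Hilbert space
$F_w=\bigoplus_kL^2(E^k,\lambda_w^k)$. The family $(\pi_w)$ is faithful. For an
open set $U$, let $F_w(U,k)\subset F_w$ consist of the functions supported on
paths of length at most $k$ starting in $U$. Since the measures have full
support,
\[
 \dim F_w(U,k)=d_{\le k}(U,w).
\]
Comparison in $\cO_X$ therefore gives inequalities between numbers of paths.

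\begin{lemma}\label{lem:count}
Let $a,h\in A_+$, let $U=\{a>0\}$, and let $V$ be an open set on which $h=1$. If
$h^{\oplus i}\precsim a^{\oplus j}$, then there are integers $N,\rho\ge0$ such
that
\[
 i\,d_{\le k}(V,w)\le j\,d_{\le k+N}(U,w)+\rho\qquad(w\in E^0,\ k\ge0).
\]
\end{lemma}

\begin{proof}
Choose a $j\times i$ matrix over $\cO_X$ that implements the subequivalence with
error less than $1$. We may assume that its entries are finite sums of elements
$S_\xi S_\eta^*$, with all lengths at most some $N$. Let $y$ be the matrix
obtained by replacing each $S$ by $T$. The kernel of $\cT_X\to\cO_X$ lies in
$\cK(F)$. So there is an operator $\Theta$ on $F^i$, which is a sum of finitely
many, say $\rho$, rank one operators, such that
\[
 \|y^*a^{\oplus j}y-h^{\oplus i}-\Theta\|<1 .
\]
Each $\pi_w(\Theta)$ has rank at most $\rho$, and $\pi_w(h)$ is the identity on
$F_w(V,k)$. By the inequality, the linear map
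\[
 F_w(V,k)^i\to F_w(U,k+N)^j\oplus\operatorname{ran}\pi_w(\Theta),\qquad
 \psi\mapsto\big(\pi_w(a^{\oplus j}y)\psi,\ \pi_w(\Theta)\psi\big)
\]
is injective. Now compare dimensions.
\end{proof}

\begin{prop}\label{prop:Z}
Let $Q$ be minimal. Then the set $Z=\{w\in E^0:d(V,w)=\infty\}$ is the same for
all nonempty relatively compact open sets $V$. Every point of $Z$ has a dense
backward orbit.
\end{prop}

\begin{proof}
Let $U,V$ be nonempty open sets with $\overline V$ compact. Choose $a\in A_+$
with $\{a>0\}=U$, and $h\in C_c(E^0)_+$ equal to $1$ on $V$. Since $a$ is full,
$h\precsim a^{\oplus j}$ for some $j$. Lemma \ref{lem:count} gives
$d(V,w)\le j\,d(U,w)+\rho$ for all $w$. Both assertions follow.
\end{proof}

\section{Simplicity and pure infiniteness}

In the next four lemmas we assume that $Q$ is minimal and has a doubling set. We
fix $\Omega$ and $\ell$ as in Lemma \ref{lem:uniform}, and put
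$K=\overline\Omega$. For every $v\in K$ we fix two paths of length $\ell$ from
$\Omega$ to $v$. Concatenating them gives, for each $w\in K$ and $j\ge1$, a
family $\mathcal B_j(w)$ of $2^j$ paths of length $j\ell$ from $\Omega$ to $w$.
Hence $K\subset Z$. By Proposition \ref{prop:Z} and compactness, for every
nonempty open set $U$ there is $N$ with
\begin{equation}\label{eq:cover}
 K\subset U^{(0)}\cup\dots\cup U^{(N)} .
\end{equation}
So every path starting in $K$ can be extended backwards, by at most $N$ edges,
to a path starting in $U$.

We say that a set $W\subset E^L$ \emph{occurs at position $k$} in a path
$\omega$ if $\omega=\nu\mu\nu'$ with $\nu\in E^k$ and $\mu\in W$. The point of
the following lemma is that $D$ does not depend on $N$.

\begin{lemma}\label{lem:marker}
There is an integer $D$ with the following property. For every $N$ there are $L$
and an open set $W\subset E^L$, with $s(W)\subset K\subset r(W)$, such that in
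any path $W$ occurs at no more than $D$ of the positions $0,1,\dots,N$.
\end{lemma}

\begin{proof}
Each $w\in K$ is the range of two paths of length $\ell$ starting in $\Omega$,
and these have disjoint open neighbourhoods in $E^\ell\cap s^{-1}(\Omega)$. By
compactness there are open sets
$O_i^+,O_i^-\subset E^\ell\cap s^{-1}(\Omega)$, $1\le i\le g$, with
\[
 O_i^+\cap O_i^-=\emptyset,\qquad
 K\subset\bigcup_{i=1}^g\big(r(O_i^+)\cap r(O_i^-)\big).
\]
For $\sigma\in\Sigma=\{+,-\}^g$ put $G_\sigma=\bigcup_iO_i^{\sigma(i)}$. Then
$s(G_\sigma)\subset K\subset r(G_\sigma)$. Given $\mu\in E^\ell$, we can choose
each sign $\sigma(i)$ so that $\mu\notin O_i^{\sigma(i)}$. Hence
\begin{equation}\label{eq:empty}
 \bigcap_{\sigma\in\Sigma}G_\sigma=\emptyset .
\end{equation}
Put $D=2^g\ell$.

Given $N$, choose a word $\sigma_1\cdots\sigma_t$ over the alphabet $\Sigma$
that contains every word of length $N+1$ as a block of consecutive letters. Let
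$L=t\ell$ and
\[
 W=\{\mu_1\cdots\mu_t\in E^L:\mu_j\in G_{\sigma_j}\text{ for }1\le j\le t\}.
\]
This set is open and $s(W)\subset K$. Choosing $\mu_t,\mu_{t-1},\dots,\mu_1$ in
turn shows that $K\subset r(W)$.

Suppose that $W$ occurs in $\omega$ at more than $D$ of the positions
$0,\dots,N$. Then $2^g$ of these positions are congruent modulo $\ell$. Label
them $k_0+q_\sigma\ell$ for $\sigma\in\Sigma$, where $0\le k_0<\ell$ and the
$q_\sigma\in\{0,\dots,N\}$ are distinct. By the choice of the word there is $j$
with $N<j\le t$ and $\sigma_{j-q_\sigma}=\sigma$ for every $\sigma\in\Sigma$.
Let $\mu$ be the subpath of $\omega$ formed by the edges numbered
$k_0+(j-1)\ell+1,\dots,k_0+j\ell$. In the occurrence at position
$k_0+q_\sigma\ell$, it is the block numbered $j-q_\sigma$. So $\mu\in G_\sigma$
for every $\sigma$, contrary to \eqref{eq:empty}.
\end{proof}

\begin{lemma}\label{lem:D}
If $h\in A_+$ vanishes outside $K$, then $h\precsim a^{\oplus D}$ for every
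nonzero $a\in A_+$.
\end{lemma}

\begin{proof}
Let $U=\{a>0\}$. Take $N$ as in \eqref{eq:cover}, and then $W\subset E^L$ as in
Lemma \ref{lem:marker}. For $0\le k\le N$ consider the open set
\[
 W_k=\{\nu\mu\in E^{k+L}:\nu\in E^k,\ s(\nu)\in U,\ \mu\in W\}.
\]
The sets $r(W_k)$ cover $K$. By compactness there are nonnegative functions
$\xi_k\in C_c(W_k)$ such that $f=\sum_k(\xi_k|\xi_k)$ is strictly positive on
$K$. Then $h\precsim f$. Define
\[
 y_i=\sum_{k=0}^N(k+1)^i\,T_{\xi_k}\qquad(0\le i<D).
\]
Any set of at most $D$ columns of the Vandermonde matrix $((k+1)^i)_{i,k}$ is
linearly independent. So there is $c>0$ such that
\begin{equation}\label{eq:vdm}
 \sum_{i=0}^{D-1}\Big|\sum_{k=0}^N(k+1)^iz_k\Big|^2\ge c\sum_{k=0}^N|z_k|^2
\end{equation}
whenever at most $D$ of the numbers $z_0,\dots,z_N\in\C$ are nonzero.

Let $\psi\in F$ be a compactly supported continuous function on
$\bigsqcup_kE^k$, and let $\omega$ be a path. The number
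$z_k=(T_{\xi_k}\psi)(\omega)$ is zero unless $W$ occurs at position $k$ in
$\omega$. Hence \eqref{eq:vdm} applies, and gives
\[
 \sum_i|(y_i\psi)(\omega)|^2\ge c\sum_k|(T_{\xi_k}\psi)(\omega)|^2 .
\]
Integrating over the paths $\omega$ with a given range, we obtain
$\sum_i(y_i\psi|y_i\psi)\ge c\sum_k(T_{\xi_k}\psi|T_{\xi_k}\psi)$ in $A$. Such
$\psi$ are dense in $F$, so
\[
 \sum_iy_i^*y_i\ge c\sum_kT_{\xi_k}^*T_{\xi_k}=cf\qquad\text{in }\cT_X .
\]
The function $a\circ s$ is bounded away from zero on the support of each
$\xi_k$, so $y_i\in a^{1/2}\cT_X$. Thus the image of each $y_i^*y_i$ in $\cO_X$
is $\precsim a$, and $h\precsim f\precsim a^{\oplus D}$.
\end{proof}

\begin{lemma}\label{lem:divide}
For every nonzero $a\in A_+$ and every $i\ge1$ there is a nonzero $a'\in A_+$
with $(a')^{\oplus i}\precsim a$.
\end{lemma}

\begin{proof}
Let $U=\{a>0\}$, take $N$ as in \eqref{eq:cover}, and fix $w\in K$. Extend each
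path of $\mathcal B_j(w)$ backwards, by at most $N$ edges, so that it starts in
$U$. At least $2^j/(N+1)$ of the resulting paths have the same length, and these
are distinct. For large $j$ we thus get $i$ distinct paths from $U$ to $w$ of
one length $k$. Choose $\eta_1,\dots,\eta_i\in C_c(E^k\cap s^{-1}(U))$ with
disjoint supports, each nonzero at one of these paths. The function
$a'=\min_q(\eta_q|\eta_q)$ is positive at $w$. The row
$y=(S_{\eta_1},\dots,S_{\eta_i})$ satisfies
$(a')^{\oplus i}\le y^*y\precsim yy^*\precsim a$.
\end{proof}

The next lemma is a version of the usual argument with non-returning paths that
underlies Cuntz--Krieger uniqueness theorems; compare \cite[Section 6]{MT} and
\cite[Section 1]{Ka2}.

\begin{lemma}\label{lem:support}
For every nonzero positive $x\in\cO_X$ there is a nonzero $a\in A_+$ with
$a\precsim x$.
\end{lemma}

\begin{proof}
For $y\in\cO_X$ put
\[
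 \|y\|_*=\limsup_{k\to\infty}\ \sup\{\|yS_f\|:f\in X^{\otimes k},\ \|f\|\le1\}.
\]
This is a gauge-invariant seminorm bounded by the norm. Its kernel is a closed
left ideal. It is also a right ideal, because $S_\xi S_f=S_{T_\xi f}$, and
$S_\xi^*S_f=S_{T_\xi^*f}$ when $f$ is at least as long as $\xi$. By
\eqref{eq:cover}, every nonempty open set contains the sources of arbitrarily
long paths. So the kernel contains no nonzero element of $A$. By the
gauge-invariant uniqueness theorem, the kernel is zero.

Let $\Phi$ be the faithful conditional expectation given by averaging over the
gauge action. Since $\|\Phi(x)^{1/2}\|_*>0$, there is $\delta>0$ such that
$\|S_f^*\Phi(x)S_f\|>4\delta$ for some vectors $f$ of norm at most one and of
arbitrarily large length. Choose a self-adjoint finite sum $y$ of elements
$S_\xi S_\eta^*$, with all lengths at most some $N\ge1$, such that
$\|x-y\|<\delta$. Fix such a vector $f$ of length at least $N$. Then
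\[
 S_f^*yS_f=a_0+\sum_{k=1}^N(S_{\zeta_k}+S_{\zeta_k}^*),
\]
where $\zeta_k\in X^{\otimes k}$ and $a_0=S_f^*\Phi(y)S_f\in A$. The
self-adjoint element $a_0$ is within $\delta$ of the positive element
$S_f^*\Phi(x)S_f$. So $U=\{a_0>3\delta\}$ is nonempty.

Say that a path $\alpha_1\cdots\alpha_t$ has period $k$ if
$\alpha_i=\alpha_{i+k}$ for all $i\le t-k$. Such a path is determined by $t$,
$k$ and its last $k$ edges. So for $w\in K$ and $j>N$, at most $N2^N$ of the
$2^j$ paths in $\mathcal B_j(w)$ have a period in $\{1,\dots,N\}$. For large $j$
one of them has no such period. Extend it backwards to a path
$\alpha_1\cdots\alpha_t$ starting in $U$, which again has no such period. Choose
open neighbourhoods $O_i$ of $\alpha_i$ with $O_i\cap O_{i'}=\emptyset$ whenever
$\alpha_i\ne\alpha_{i'}$. Take a nonzero $\eta\in C_c(E^t)$ supported on paths
in $O_1\times\dots\times O_t$ that start in $U$.

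Let $1\le k\le N$. Since $O_i\cap O_{i+k}=\emptyset$ for some $i\le t-k$, the
functions $\eta\otimes\theta$ and $\zeta\otimes\eta$ have disjoint supports for
all $\theta,\zeta\in C_c(E^k)$. Thus $T_\eta^*(\zeta\otimes\eta)$ is orthogonal
to every $\theta$, and so $S_\eta^*S_\zeta S_\eta=0$. By continuity this also
holds for $\zeta=\zeta_k$. Therefore
\[
 S_\eta^*S_f^*xS_fS_\eta\ \ge\ S_\eta^*a_0S_\eta-\delta(\eta|\eta)
 \ \ge\ 2\delta(\eta|\eta),
\]
and we can take $a=(\eta|\eta)$.
\end{proof}

We now drop the standing assumption and turn to the converse.

\begin{prop}\label{prop:converse}
If $\cO_X$ is simple and not stably finite, then $Q$ has a doubling set.
\end{prop}

\begin{proof}
The quiver is minimal, so the set $Z$ of Proposition \ref{prop:Z} is defined.
Let $P$ be an infinite projection in a matrix algebra over $\cO_X$. By
simplicity, $P$ is full and properly infinite \cite[Section 1]{Cu}.

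Let $U$ be any nonempty relatively compact open set. Choose $a\in A_+$ with
$\{a>0\}=U$, and $h\in C_c(E^0)_+$ equal to $1$ on $U$. There is $j$ with
$P\precsim a^{\oplus j}$. Also $h^{\oplus(j+1)}\precsim P^{\oplus j'}\precsim P$
for some $j'$. Lemma \ref{lem:count} gives $N$ and $\rho$ with
\begin{equation}\label{eq:growth}
 (j+1)\,d_{\le k}(U,w)\le j\,d_{\le k+N}(U,w)+\rho\qquad(w\in E^0,\ k\ge0).
\end{equation}
We draw three conclusions.

First, $Z$ is open. If $d(U,w)$ is finite, then letting $k\to\infty$ in
\eqref{eq:growth} gives $d(U,w)\le\rho$. So $Z=\{w:d(U,w)>\rho\}$, which is open
by lower semicontinuity.

Second, $Z$ is nonempty. Otherwise every $\pi_w(a)$ has rank at most $\rho$.
Then $\overline{a\cT_Xa}$ has a faithful family of representations of dimension
at most $\rho$. So this algebra and its quotient $\overline{a\cO_Xa}$ are
subhomogeneous. But $M_j(\overline{a\cO_Xa})$ contains a projection equivalent
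to $P$, and a subhomogeneous algebra has no infinite projections.

Third, for every $w\in Z$ there is $k$ with $d_k(U,w)\ge2$. Otherwise
$d_{\le k+N}(U,w)\le d_{\le k}(U,w)+N<\infty$ for all $k$. Then
\eqref{eq:growth} gives $d_{\le k}(U,w)\le jN+\rho$ for all $k$, contradicting
$w\in Z$.

The set $Z$ does not depend on $U$. By the first two conclusions we may
therefore choose $U$ with $\overline U\subset Z$. By the third, this $U$ is a
doubling set.
\end{proof}

\begin{thm}\label{thm:quiver}
Let $Q$ be a topological quiver and $X$ its $C^*$-correspondence.
\begin{enumerate}
\item $\cO_X$ is simple and purely infinite if and only if $Q$ is minimal and
has a doubling set.
\item If $\cO_X$ is simple and $Q$ has no doubling set, then $\cO_X$ is stably
finite.
\end{enumerate}
In particular, if $\cO_X$ is simple, then it is purely infinite or stably finite.
\end{thm}

\begin{proof}
A purely infinite simple algebra contains an infinite projection. So
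Proposition \ref{prop:converse} gives (2) and the necessity in (1).

Suppose that $Q$ is minimal and has a doubling set. Fix a nonzero $h\in A_+$
vanishing outside $K$. Let $x\in\cO_X$ be nonzero and positive, and let $i\ge1$.
By Lemmas \ref{lem:support} and \ref{lem:divide} there is a nonzero $a'\in A_+$
with $(a')^{\oplus iD}\precsim x$. By Lemma \ref{lem:D},
\[
 h^{\oplus i}\precsim(a')^{\oplus iD}\precsim x .
\]
In particular $h\oplus h\precsim h$, so $\cO_X\ne\C$. Since $h$ is full, for any
positive $y\in\cO_X$ and $\varepsilon>0$ there is $i$ with
$(y-\varepsilon)_+\precsim h^{\oplus i}\precsim x$. Hence $y\precsim x$, and
$\cO_X$ is simple and purely infinite.
\end{proof}

\begin{cor}\label{cor:dense}
If every backward orbit is dense and some vertex is the range of two distinct
edges, then $\cO_X$ is simple and purely infinite. If $E^0$ is compact and $r$
is surjective, then the converse holds, and minimality is equivalent to the
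density of all backward orbits.
\end{cor}

\begin{proof}
If all backward orbits are dense, then $E^0$ is the only nonempty open
hereditary set, so $Q$ is minimal. Let $U$ be a relatively compact open set
containing the sources of two distinct edges with the same range. The open set
$V=\{v:d_1(U,v)\ge2\}$ is nonempty. So every vertex $w$ lies in some $V^{(k)}$,
and then $d_{k+1}(U,w)\ge2$. Thus $U$ is a doubling set, and
Theorem \ref{thm:quiver} applies.

Now let $E^0$ be compact and $r$ surjective. Then $d(E^0,w)=\infty$ for all $w$.
If $Q$ is minimal, it follows that $Z=E^0$, so all backward orbits are dense by
Proposition \ref{prop:Z}. Finally, a doubling set provides two distinct paths
with the same length and range. At the last place where they differ we find two
distinct edges with the same range.
\end{proof}

We come to the main result on algebraic correspondences.

\begin{thm}\label{thm:main}
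Let $J\subset\hC$ be a nonempty closed $p$-invariant set.
\begin{enumerate}
\item $\cO_p(J)$ is simple and purely infinite if and only if every backward
orbit is dense in $J$ and some point of $J$ has two distinct preimages.
\item Suppose that $J$ is infinite and $(m,n)\ne(1,1)$. Then $\cO_p(J)$ is
simple if and only if every backward orbit is dense in $J$, and in that case it
is purely infinite.
\item If $\cO_p(J)$ is simple but not purely infinite, then $m=n=1$, $J$ is a
circle, and $\cO_p(J)$ is an irrational rotation algebra.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary \ref{cor:dense} gives (1), and shows that simplicity implies density
of all backward orbits. For (2) and (3) it remains to examine the case where all
backward orbits are dense and each $w\in J$ has a single preimage $f(w)$. The
backward orbit of $w$ is then $\{w,f(w),f^2(w),\dots\}$.

If $J$ is finite, then $f$ is a cyclic permutation, and
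$\cO_p(J)\cong C(J)\rtimes\Z$ is a matrix algebra over $C(\T)$. This is not
simple.

Let $J$ be infinite, so that $f$ has no periodic point in $J$. We have
$e(f(w),w)=m$ for infinitely many $w$, and hence $m=1$. Thus $f$ is the
restriction of a rational function of degree $n$, under which $J$ is completely
invariant. If $n\ge2$, then $J$ contains the Julia set
\cite[Section 4.2]{Be} and hence a periodic point, which is impossible. So $f$
is a M\"obius transformation. It is not parabolic or loxodromic, since $J$ would
then contain a fixed point. Hence it is elliptic of infinite order, $J$ is a
circle, and $\cO_p(J)\cong C(J)\rtimes\Z$ is an irrational rotation algebra.
\end{proof}

In particular, freeness can simply be deleted from \cite[Theorem 4.11]{KW}, and
isolated points may be allowed.

\begin{cor}\label{cor:expansive}
If $J$ is a closed $p$-invariant set with at least two points and $p$ is
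expansive on $J$, then $\cO_p(J)$ is simple and purely infinite.
\end{cor}

\begin{proof}
Expansiveness implies that all backward orbits are dense. Suppose that each
$w\in J$ has a single preimage $f(w)$. Then $f:J\to J$ is surjective and
$U^{(k)}=f^{-k}(U)$. So $U^{(k)}\ne J$ for all $k$ when $U$ is the complement of
a point, a contradiction.
\end{proof}

\begin{rem}
The algebras $\cO_X$ are separable and nuclear, and satisfy the Universal
Coefficient Theorem \cite[Sections 7 and 8]{Ka1}. So the purely infinite simple
ones fall under the Kirchberg--Phillips classification \cite{Ph}.
\end{rem}

\begin{rem}
Katsura showed that a minimal topological graph with a contracting open set has
a simple $C^*$-algebra containing an infinite projection, and left open whether
this algebra is purely infinite \cite[Lemma 2.5 and Remark 2.6]{Ka2}. For second
countable graphs, Theorem \ref{thm:quiver} shows that it is.
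\end{rem}

\begin{ex}
Let $T$ be a surjective, non-injective local homeomorphism of a compact
metrizable space $Y$, such that $\emptyset$ and $Y$ are the only open sets with
$T^{-1}(H)=H$. Take $E^0=E^1=Y$, $s=\mathrm{id}$, $r=T$ and counting measures.
This quiver is minimal, and $\cO_X$ is the Deaconu--Renault algebra of $T$. By
Corollary \ref{cor:dense} it is simple and purely infinite, whatever the
dimension of $Y$. For $\dim Y<\infty$ this is due to \cite{CT}.
\end{ex}

\begin{ex}
A symmetric polynomial is not free on any infinite $J$, because every point lies
on a closed path of length two. For instance $p=(w-z^k)(w^k-z)$ with $k\ge2$ is
not free on $\T$. It is expansive there, so $\cO_p(\T)$ is simple and purely
infinite.
\end{ex}

\begin{ex}
Let $p=w^2-e^{2\pi i\theta}z^2$ with $\theta$ irrational, and $J=\T$. Each
$U^{(k)}$ is a union of two rotated copies of $U$, so $p$ is not expansive. All
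backward orbits are dense, so $\cO_p(\T)$ is simple and purely infinite. The
same conclusion holds for $p=z^2+w^2-1$ on $J=\{0,1,-1\}$, which is given in
\cite{KW} as a non-expansive example.
\end{ex}

\begin{ex}
Let $p=\prod_k(z^{i_k}-w^{j_k})$, where the $i_k,j_k$ are positive integers and
the ratios $i_k/j_k$ are distinct. If some $i_k$ does not divide $j_k$, then
that factor is expansive on $\T$ by \cite[Proposition 4.1]{KW}. So $p$ is
expansive, and $\cO_p(\T)$ is simple and purely infinite. If every $i_k$ divides
$j_k$, then the backward orbit of $1$ consists of roots of unity of order
dividing $\prod_ki_k$, and $\cO_p(\T)$ is not simple.
\end{ex}

\begin{ex}
Let $p$ be the modular polynomial of prime level $q$. The open set $J=\C$ is
$p$-invariant. The backward orbit of the value $j(\tau)$ of the modular function
contains $j(g\tau)$ for every $g$ in the group generated by $PSL_2(\Z)$ and
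$\tau\mapsto q\tau$. This group contains the translations by $\Z[1/q]$ and their
conjugates under $\tau\mapsto-1/\tau$, so it is dense in $PSL_2(\mathbb R)$.
Hence all backward orbits are dense. A generic point has $q+1$ preimages, so
$\cO_p(\C)$ is simple and purely infinite by Corollary \ref{cor:dense}.
\end{ex}

\section{K-groups}

We finish by identifying the simple algebras with $J=\hC$. For rational
functions, that is for $n=1$, the following groups were computed by Hume
\cite{Hu}.

\begin{prop}\label{prop:K}
Suppose that $m\ge2$, and let $b=\#B(p)$. Then $b\ge1$ and
\[
 K_0(\cO_p(\hC))\cong\Z^{b}\oplus\Z/(n-1)\Z,\qquad
 K_1(\cO_p(\hC))\cong\begin{cases}\Z&(n=1),\\ 0&(n\ge2).\end{cases}
\]
The class of the unit corresponds to a standard basis vector of $\Z^b$.
\end{prop}

\begin{proof}
If $B(p)$ were empty, then $r:\cC_p\to\hC$ would be a covering map. As the
sphere is simply connected, $\cC_p$ would be a disjoint union of the graphs of
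$m\ge2$ nonconstant rational functions of $w$. Any two such graphs meet, so
$b\ge1$.

By \cite[Proposition 3.4]{KW}, $I_X=C_0(\hC\setminus B(p))$. We have $K_1(A)=0$
and $K_0(A)=\Z[1]\oplus\Z\beta$, where $\beta$ is the Bott class. Moreover
$K_1(I_X)\cong\Z^{b-1}$, and the inclusion $\iota$ identifies $K_0(I_X)$ with
$\Z\beta$. The generator of $K_0(I_X)$ comes from $K_0(C_0(\Delta))$ for any
open disc $\Delta\subset\hC\setminus B(p)$.

Choose a small disc $\Delta$ about a generic point, so that $s^{-1}(\Delta)$ is
the disjoint union of the graphs of $n$ injective holomorphic maps
$g_i:\Delta\to\hC$. Then $\overline{C_0(\Delta)X}\cong\bigoplus_iC_0(g_i(\Delta))$,
where $a\in C_0(\Delta)$ acts on the $i$-th summand by $a\circ g_i^{-1}$. The
maps $g_i$ preserve orientation. So the homomorphism $[X]:K_0(I_X)\to K_0(A)$
sends $\beta$ to $n\beta$, and $\iota_*-[X]$ sends it to $(1-n)\beta$. Pimsner's
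six-term sequence \cite{Pi}, \cite[Section 8]{Ka1} becomes
\[
 0\to K_1(\cO_p(\hC))\to\Z\beta\xrightarrow{\ 1-n\ }\Z[1]\oplus\Z\beta
 \to K_0(\cO_p(\hC))\to\Z^{b-1}\to0 .
\]
The last surjection splits, and the result follows.
\end{proof}

\begin{cor}
Suppose that $\cO_p(\hC)$ and $\cO_{p'}(\hC)$ are simple. They are isomorphic if
and only if $p$ and $p'$ have the same degree in $w$ and the same number of
branched points.
\end{cor}

\begin{proof}
Simplicity forces $m\ge2$. Indeed, if $m=1$, then $\cC_p$ is the graph of a
rational function of $w$, and a fixed point of this function is its own backward
orbit. By Theorem \ref{thm:main} both algebras are purely infinite. By
Proposition \ref{prop:K}, the pair $(n,b)$ determines the K-groups with the
class of the unit, and is determined by them. The Kirchberg--Phillips theorem
\cite{Ph} completes the proof.
\end{proof}

\end{document}
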